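\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\title[Crosscap slides and level 2: a short proof]{A short proof that crosscap slides generate the level 2 mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Szepietowski, the mapping classes of a closed nonorientable surface which induce the identity on mod 2 homology are precisely the products of crosscap slides. We give a short proof by induction on the genus, in which no Dehn twist appears. It combines a parity argument of Nowik with the observation that a crosscap slide interchanges the two smoothings of the pair of curves defining it.
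\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a closed nonorientable surface of genus $g\ge 2$. Lickorish \cite{Lick1,Lick2} discovered that Dehn twists do not suffice to generate the mapping class group $\M(N)$, and that they do so together with a Y-homeomorphism, now also called a crosscap slide. Szepietowski \cite[Theorem 5.5]{Sz1} determined what the slides generate on their own: their subgroup $\Y(N)$ coincides with the kernel $\Gamma_2(N)$ of the action on $H_1(N;\Z_2)$. Finite and minimal generating sets for $\Gamma_2(N)$ were later derived from this result \cite{Sz2,HS}.

The purpose of this paper is to give a simpler proof of the equality $\Gamma_2(N)=\Y(N)$, which is Theorem \ref{main} below. The original proof compares the indices of the two subgroups. It relies, among other things, on Chillingworth's generators of $\M(N)$, on generators of Torelli groups, and on presentations of $\M(N)$ in low genus. The acknowledgment in \cite{Sz1} reports a shorter proof by Hirose, based on a theorem of Nowik \cite[Theorem 3.6]{Now}, and this is the simplest route known to us. Nowik shows that $\Gamma_2(N)$ is generated by three kinds of maps: crosscap slides, squares of Dehn twists, and twists about separating curves. He does so by returning the images of $g$ crosscaps to their places one after another. Both kinds of twists must then be rewritten in terms of slides. In \cite[Lemmas 3.1 and 3.2]{Sz1} this takes a conjugation relation for the squares and an induction with the lantern relation for the separating twists.

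We begin as Nowik does, by moving the image of one crosscap off the others. This plan, and the parity argument and the surgery in Lemma \ref{disjoint}, are his. We then depart from his proof in two ways. First, the surgery, which he performs with the square of a twist, is performed by a single crosscap slide, for a reason of symmetry (Lemma \ref{smooth}). Second, we stop after this one curve. What remains of the mapping class is a product of two elements of $\Gamma_2(N)$, each preserving a crosscap, and both lie in $\Y(N)$ by induction on the genus. Thus the remaining crosscaps are never put back in place, and there are no twists to rewrite. Apart from elementary surface topology, we need only the Birman exact sequence and the triviality of the mapping class group of a M\"obius band.

Induction through curve stabilisers is familiar from the Dehn--Lickorish theorem \cite[Chapter 4]{FM}. The blowup homomorphism, and the remark that pushing a crosscap around any loop of a nonorientable surface gives a product of slides, come from \cite[Section 2.3]{Sz1}; we prove what we use.

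Section \ref{s2} contains definitions and standard facts. In Section \ref{s3} we prove three lemmas on crosscap slides. In Section \ref{s4} we deduce the theorem and, as a corollary, the other result of \cite{Sz1}, that $\Gamma_2(N)$ is generated by involutions.

\section{Preliminaries}\label{s2}
Surfaces are smooth and connected, and $N_g$ is the connected sum of $g$ projective planes. For a closed surface $F$ we write $\M(F)$ for the group of isotopy classes of all its diffeomorphisms; using homeomorphisms gives the same group. In $\M(F,x)$ the diffeomorphisms and isotopies fix a point $x$. Maps are composed from right to left and share their names with their classes. Homology has coefficients in $\Z_2$, and $\Gamma_2(F)$ is the kernel of the action of $\M(F)$ on $H_1(F)$.

A {\it curve} is a simple closed curve, with any corners rounded off. A curve $\gamma$ is one-sided if and only if $[\gamma]\cdot[\gamma]=1$, and this number is an additive function of $[\gamma]\in H_1(F)$.

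\subsection{Two classical facts.}
\begin{itemize}
\item[(A)] A diffeomorphism of a M\"obius band which fixes the boundary pointwise is isotopic to the identity relative to the boundary \cite[Theorem 3.4]{Ep}. It follows that $\M(N_1)=1$, since a diffeomorphism of $N_1$ can be isotoped to be the identity on a disc.
\item[(B)] For every closed surface $F$ the Birman sequence
\[\pi_1(F,x)\stackrel{j}{\longrightarrow}\M(F,x)\longrightarrow\M(F)\]
is exact \cite{Bir,Kork}. Here $j(\lambda)$ is the final map of an isotopy of $F$ which starts at the identity and drags $x$ along $\lambda$.
\end{itemize}

\subsection{Blowing up and down.}
The {\it blowup} $p\colon N\to F$ of a closed surface $F$ at $x$ replaces $x$ by the circle $\mu$ of tangent lines at $x$. A small round disc $D$ centred at $x$ is thereby replaced by a crosscap, that is, by a M\"obius band $M=p^{-1}(D)$ with core $\mu$. Every one-sided curve $\mu$ in a closed surface $N$ arises in this way. We say that $F$ is obtained by {\it blowing down} $\mu$, and note that $\chi(F)=\chi(N)+1$.

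A diffeomorphism $h$ of pointed surfaces lifts uniquely to a diffeomorphism $\tilde h$ of their blowups, given on $\mu$ by the derivative of $h$. Isotopies fixing $x$ lift as well, so $h\mapsto\tilde h$ defines the {\it blowup homomorphism}
\[\varphi\colon\M(F,x)\to\M(N).\]

\begin{lemma}\label{blow}
{\rm(a)} Every diffeomorphism $f$ of $N$ with $f(\mu)=\mu$ represents an element of the image of $\varphi$.

{\rm(b)} We have $\varphi(h)\in\Gamma_2(N)$ if and only if $h$ acts trivially on $H_1(F)$.
\end{lemma}
\begin{proof}
(a) After an isotopy, $f$ preserves $M$ and agrees near $\partial M=\partial D$ with the identity or a reflection of $D$. Let $h$ be this map on $D$, and $f$ outside $D$. Then $\tilde h^{-1}f$ is supported in $M$, so it is isotopic to the identity by (A).

(b) The circle $\partial M$ is null-homologous mod 2 on both of its sides, so $H_1(N)=\langle[\mu]\rangle\oplus H_1(N\setminus\mu)$. The map $p$ identifies the second summand with $H_1(F\setminus\{x\})=H_1(F)$, and $\tilde h$ acts as $\mathrm{id}\oplus h_*$.
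\end{proof}

A {\it crosscap system} in $N_g$ is an ordered family of $g$ disjoint one-sided curves. One is obtained by presenting $N_g$ as a sphere blown up at $g$ points. The classes of the curves of a system are orthonormal, so they form a basis of $H_1(N_g)$.

\begin{lemma}\label{system}
Any two crosscap systems in $N_g$ are related by a diffeomorphism.
\end{lemma}
\begin{proof}
Blowing down all the curves of a system gives a closed surface of Euler characteristic 2, hence a sphere, with $g$ marked points. Choose a diffeomorphism between the two spheres which matches the marked points in order, and lift it.
\end{proof}

\subsection{Crosscap slides.}\label{slides}
Let a one-sided curve $\mu$ and an oriented two-sided curve $\alpha$ in $N$ meet transversely in a single point. Blow down $\mu$. Passing through a crosscap reverses local orientation, so $\ell=p(\alpha)$ is a one-sided curve through $x$. Conversely, every one-sided curve through $x$ comes from such an $\alpha$. The {\it crosscap slide} is the mapping class which pushes the crosscap once along $\alpha$:
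\begin{equation}\label{defY}
Y_{\mu,\alpha}=\varphi(j([\ell])).
\end{equation}
Its inverse is the slide along $\alpha$ with the opposite orientation, so the products of slides form a subgroup $\Y(N)$ of $\M(N)$. Since $j([\ell])$ is trivial in $\M(F)$, Lemma \ref{blow}(b) gives
\begin{equation}\label{easy}
\Y(N)\subseteq\Gamma_2(N).
\end{equation}

We shall use the usual representative of $Y_{\mu,\alpha}$. Write a thin neighbourhood of $\ell$ as $\R\times[-1,1]$ modulo $(s+1,t)\sim(s,-t)$, with $\ell=\{t=0\}$ and $x=(0,0)$. Then $j([\ell])$ is represented by $(s,t)\mapsto(s+\rho(t),t)$, where $\rho$ is a smooth even function equal to $1$ near $0$ and to $0$ near $\pm1$. Near $\ell$ this is the reflection $(s,t)\mapsto(s,-t)$. Its lift to $N$ is supported in a thin neighbourhood of $\mu\cup\alpha$ and preserves both curves. In the chart $(u,v)$ of the blowup with $p(u,v)=(u,uv)$, we have $\mu=\{u=0\}$ and $\alpha=\{v=0\}$, and the lift is
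\begin{equation}\label{refl}
(u,v)\longmapsto(u,-v).
\end{equation}

\section{The action of crosscap slides on curves.}\label{s3}
Throughout this section $N=N_g$ with $g\ge2$. If two curves cross exactly once, then the crossing can be smoothed in two ways, and each way turns their union into a single curve.

\begin{lemma}\label{smooth}
Up to isotopy, $Y_{\mu,\alpha}$ interchanges the two smoothings of $\mu\cup\alpha$.
\end{lemma}
\begin{proof}
The smoothings replace the cross $uv=0$ locally by $uv=\varepsilon$ and by $uv=-\varepsilon$. The slide preserves $\mu\cup\alpha$, and by (\ref{refl}) it changes the sign of $uv$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\foreach \s in {0,4.6,9.2}{
  \begin{scope}[xshift=\s cm]
  \fill[black!10] (0,-.6) rectangle (2,.6);
  \draw[dashed] (-.6,0)--(2.6,0) node[right]{$\mu_i$};
  \foreach \a in {0,2}{
    \draw[thick] (\a,.6)--(\a,1.1);
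    \draw[thick] (\a,-.6)--(\a,-1.1);}
  \end{scope}}
\foreach \a in {0,2}{
  \draw[thick,->] (\a,-.6)--(\a,.4);
  \draw[thick] (\a,.3)--(\a,.6);}
\node at (1,.27) {$\beta$};
\draw[thick] (4.6,-.6)--(6.6,.6);
\draw[thick] (4.6,.6)--(6.6,-.6);
\draw[thick] (9.2,.6)--(11.2,.6);
\draw[thick] (9.2,-.6)--(11.2,-.6);
\node at (1,-1.5) {$\gamma$};
\node at (5.6,-1.5) {$\nu\cup\alpha$};
\node at (10.2,-1.5) {$\gamma'$};
\end{tikzpicture}
\caption{\label{fig}The rectangle $Q$ and the two smoothings of $\nu\cup\alpha$.}
\end{figure}

\begin{lemma}\label{disjoint}
Let $(\mu_1,\dots,\mu_g)$ be a crosscap system and let $\gamma$ be a one-sided curve with $[\gamma]\cdot[\mu_i]=0$ for all $i\ge2$. Then some $y\in\Y(N)$ has a representative which takes $\gamma$ to a curve disjoint from $\mu_2\cup\dots\cup\mu_g$.
\end{lemma}
\begin{proof}
Orient $\gamma$ and make it transverse to $\mu_2\cup\dots\cup\mu_g$. We use induction on the number of intersection points. Suppose that $\gamma$ meets $\mu_i$, where $i\ge2$. It then cuts $\mu_i$ into an even number of arcs. At each intersection point, $\gamma$ heads towards one of the two local sides of $\mu_i$. If this side changed along every arc, then a side carried once around $\mu_i$ would return to itself, and $\mu_i$ would be two-sided. So $\gamma$ crosses $\mu_i$ in the same direction at both ends of some arc $\beta$. Thicken $\beta$ to a rectangle $Q$ which meets $\mu_2\cup\dots\cup\mu_g$ only in $\beta$, and meets $\gamma$ only in its two vertical sides, both directed upwards (Figure \ref{fig}).

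Outside $Q$ the curve $\gamma$ consists of two arcs, each running from a top corner to a bottom corner. As $\gamma$ is connected, each of them joins diagonally opposite corners. Closing them up with the diagonals of $Q$, we obtain two curves which cross exactly once. Their homology classes add up to $[\gamma]$, so one of them, $\nu$, is one-sided and the other, $\alpha$, is two-sided.

One smoothing of $\nu\cup\alpha$ is $\gamma$. The other is the curve $\gamma'$ which uses the horizontal sides of $Q$ instead of the vertical ones. By Lemma \ref{smooth}, $Y_{\nu,\alpha}(\gamma)$ is isotopic to $\gamma'$. The curve $\gamma'$ is homologous to $\gamma$ and has two fewer intersection points, so the inductive hypothesis applies to it.
\end{proof}

\begin{lemma}\label{stab}
Assume that $\Gamma_2(N_{g-1})=\Y(N_{g-1})$, and let $\mu$ be a curve of a crosscap system in $N$. If $f\in\Gamma_2(N)$ preserves $\mu$, then $f\in\Y(N)$.
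\end{lemma}
\begin{proof}
Blow down $\mu$ to a point $x$ of a surface $F$. The other curves of the system are one-sided in $F$, so $F\cong N_{g-1}$. By Lemma \ref{blow}, $f=\varphi(h)$ for some $h\in\M(F,x)$ acting trivially on $H_1(F)$. By assumption, $h$ is isotopic in $F$ to a product $y$ of crosscap slides. We may move the pairs of curves defining these slides off $x$ by isotopies, and then choose the supports of the slides to miss $x$. Each of them then lifts to a slide of $N$, so $\varphi(y)\in\Y(N)$.

By (B), $y^{-1}h=j(\lambda)$ for some $\lambda\in\pi_1(F,x)$. The standard generators of $\pi_1(F,x)=\langle a_1,\dots,a_{g-1}\mid a_1^2\cdots a_{g-1}^2\rangle$ are one-sided simple loops, so $\varphi(j(\lambda))\in\Y(N)$ by (\ref{defY}). Hence $f=\varphi(y)\varphi(j(\lambda))\in\Y(N)$.
\end{proof}

\section{The level 2 mapping class group.}\label{s4}

\begin{theorem}[Szepietowski]\label{main}
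For every closed nonorientable surface $N$ we have $\Gamma_2(N)=\Y(N)$.
\end{theorem}
\begin{proof}
By (\ref{easy}) it remains to prove $\Gamma_2(N)\subseteq\Y(N)$, which we do by induction on the genus $g$. For $g=1$ both groups are trivial by (A).

Let $g\ge2$ and $f\in\Gamma_2(N)$, and fix a crosscap system $(\mu_1,\dots,\mu_g)$. Since $[f(\mu_1)]=[\mu_1]$, Lemma \ref{disjoint} provides $y\in\Y(N)$ such that
\[(yf(\mu_1),\mu_2,\dots,\mu_g)\]
is again a crosscap system. By Lemma \ref{system} there is a diffeomorphism $h$ taking the first system to the second. As $yf\in\Gamma_2(N)$, the map $h$ fixes every basis element $[\mu_i]$, so $h\in\Gamma_2(N)$. Now $h$ preserves $\mu_2$, and $h^{-1}yf\in\Gamma_2(N)$ preserves $\mu_1$. Both lie in $\Y(N)$ by Lemma \ref{stab}, and therefore so does
\[f=y^{-1}\cdot h\cdot(h^{-1}yf).\qedhere\]
\end{proof}

For completeness we also recover generation by involutions. The use of a reflection is taken from \cite[Theorem 3.7]{Sz1}, but there is no longer any need to write the reflection as an explicit product of slides.

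\begin{cor}
For $g\ge2$, involutions generate $\Gamma_2(N_g)$.
\end{cor}
\begin{proof}
Let $F$ be the sphere $\mathbb{C}\cup\{\infty\}$ blown up at real points $x_2<\dots<x_g$, and let $N_g$ be the blowup of $F$ at $\infty$. Complex conjugation lifts to a map $R$ of $N_g$ with $R^2=1$. It preserves each of the $g$ crosscaps, so $R\in\Gamma_2(N_g)$.

The vertical lines through the points $x_i$ give loops $\ell_2,\dots,\ell_g$ in $F$ based at $\infty$. Their complement consists of $g$ vertical strips and half-planes, consecutive ones being joined along an arc in a crosscap. This is an open disc, so the loops generate $\pi_1(F,\infty)$. Conjugation reverses each $\ell_i$, so $Y_i=\varphi(j([\ell_i]))$ satisfies $RY_iR=Y_i^{-1}$. Thus $Y_i=R\cdot RY_i$ is a product of two elements of $\Gamma_2(N_g)$ whose squares are trivial.

For any slide $Y_{\mu,\alpha}$, blowing down $\mu$ gives a nonorientable surface, hence a pointed surface diffeomorphic to $(F,\infty)$. So $Y_{\mu,\alpha}$ is conjugate to an element of $\langle Y_2,\dots,Y_g\rangle$. Since $\Gamma_2(N_g)$ is normal, Theorem \ref{main} completes the proof.
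\end{proof}

\begin{thebibliography}{99}
\bibitem{Bir} J. S. Birman, Mapping class groups and their relationship to braid groups, Comm. Pure Appl. Math. 22 (1969), 213--238.
\bibitem{Ep} D. B. A. Epstein, Curves on 2-manifolds and isotopies, Acta Math. 115 (1966), 83--107.
\bibitem{FM} B. Farb and D. Margalit, A primer on mapping class groups, Princeton University Press, 2012.
\bibitem{HS} S. Hirose and M. Sato, A minimal generating set of the level 2 mapping class group of a non-orientable surface, Math. Proc. Cambridge Philos. Soc. 157 (2014), 345--355.
\bibitem{Kork} M. Korkmaz, Mapping class groups of nonorientable surfaces, Geom. Dedicata 89 (2002), 109--133.
\bibitem{Lick1} W. B. R. Lickorish, Homeomorphisms of non-orientable two-manifolds, Proc. Cambridge Philos. Soc. 59 (1963), 307--317.
\bibitem{Lick2} W. B. R. Lickorish, On the homeomorphisms of a non-orientable surface, Proc. Cambridge Philos. Soc. 61 (1965), 61--64.
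\bibitem{Now} T. Nowik, Immersions of non-orientable surfaces, Topology Appl. 154 (2007), 1881--1893; arXiv:math/0310025.
\bibitem{Sz1} B. Szepietowski, Crosscap slides and the level 2 mapping class group of a nonorientable surface, Geom. Dedicata 160 (2012), 169--183; arXiv:1006.5410.
\bibitem{Sz2} B. Szepietowski, A finite generating set for the level 2 mapping class group of a nonorientable surface, Kodai Math. J. 36 (2013), 1--14.
\end{thebibliography}

\end{document}
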